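\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Cstar}{\mathbb{C}^*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Sharp criteria for spiders' webs in the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdoridou, Mart\'i-Pete and Sixsmith proved that the escaping set of $\lambda z\exp(e^{-z}/z)$ is a $\Cstar$-spider's web when $\lambda\geq 32$. We show that, for positive $\lambda$, this holds if and only if $\lambda>1$.

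We also characterise the transcendental self-maps of $\Cstar$ of finite order whose escaping set, or fast escaping set, is a $\Cstar$-spider's web: this happens exactly when the set contains a curve from $0$ to $\infty$. As a consequence, the (fast) escaping set of $ae^w+be^{-w}+c$ is a spider's web if and only if it contains a critical value.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a \emph{transcendental self-map} of $\Cstar=\C\setminus\{0\}$, that is, a holomorphic map $f:\Cstar\to\Cstar$ with essential singularities at $0$ and $\infty$, and let $J(f)$ be its Julia set. We call $\hgt z=\bigl|\log|z|\bigr|$ the \emph{height} of $z$. The \emph{escaping set} of $f$ is
\[
I(f)=\{z\in\Cstar:\hgt f^n(z)\to\infty\text{ as }n\to\infty\}.
\]
Mart\'i-Pete \cite{MP} studied this set and introduced the \emph{fast escaping set} $A(f)\subset I(f)$, whose definition we recall in Section~\ref{S:order}. Both sets are completely invariant.

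For a transcendental entire function $F$, the set $I(F)$ consists of the points whose orbits tend to $\infty$. The set $A(F)$ consists of those $w$ for which there is $\ell\geq0$ with $|F^{n+\ell}(w)|\geq M^n(R)$ for all $n\geq 0$, where $M$ is the maximum modulus function and $R$ is large. Rippon and Stallard \cite{RS} found that these sets are often \emph{spiders' webs}: connected sets that contain the boundaries of an increasing sequence of bounded simply connected domains exhausting $\C$. Evdoridou, Mart\'i-Pete and Sixsmith \cite{EMS} gave the corresponding notion in $\Cstar$. Here a set is \emph{bounded in $\Cstar$} if the height is bounded on it.

\begin{definition}
A connected set $E\subset\Cstar$ is a \emph{$\Cstar$-spider's web} if $\Cstar$ is the union of an increasing sequence of doubly connected domains $G_n$, each of which is bounded in $\Cstar$, separates $0$ from $\infty$, and has its boundary in $E$.
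\end{definition}

The main theorem of \cite{EMS} concerns the maps
\[
f_\lambda(z)=\lambda z\exp(e^{-z}/z),\qquad \lambda>0.
\]
It states that $I(f_\lambda)$ is a $\Cstar$-spider's web for all large $\lambda$; the proof requires $\lambda\geq32$. Our first result gives the exact range.

\begin{theorem}\label{thm:lambda}
Let $\lambda>0$. Then $I(f_\lambda)$ is a $\Cstar$-spider's web if and only if $\lambda>1$.
\end{theorem}

For $\lambda<1$ no point of $\R^+=(0,\infty)$ escapes, and this is an evident obstruction. For $\lambda=1$ every point of $\R^+$ escapes, and the obstruction is of a different kind.

Next we consider the maps of \emph{finite order}. By \cite[Theorem~1.3]{FM}, these are the maps
\begin{equation}\label{eq:form}
f(z)=z^\nu\exp\bigl(P(z)+Q(1/z)\bigr),
\end{equation}
where $\nu\in\Z$ and $P,Q$ are non-constant polynomials. For these maps we have a complete criterion, with no assumption on the postcritical set. A \emph{curve from $0$ to $\infty$} is a continuous map $\R\to\Cstar$ that tends to $0$ at one end and to $\infty$ at the other.

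\begin{theorem}\label{thm:order}
Let $f$ be a transcendental self-map of $\Cstar$ of finite order, and let $X$ be $I(f)$ or $A(f)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is a $\Cstar$-spider's web.
\item $X$ contains a curve from $0$ to $\infty$.
\item $X$ contains a curve from $0$ to $\infty$ on which $\hgt f^n\to\infty$ uniformly.
\end{enumerate}
If these conditions hold, then $X$ contains a critical point of $f$.
\end{theorem}

The map $f_1$ shows that the hypothesis of finite order cannot be omitted; see also the examples in \cite{EMS2}.

It was conjectured in \cite{EMS} that $A(f)$ is never a $\Cstar$-spider's web. By Theorem~\ref{thm:order} this fails whenever a map of finite order has a fast escaping curve from $0$ to $\infty$, as $\exp(z+1/z)$ does. The first counterexample is implicit in work of Rempe \cite{Rem}, who proved that $A(\cosh)$ is a spider's web: projecting by the exponential gives the map $\exp((z+1/z)/2)$.

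Rempe's theorem extends to entire functions of finite order with finitely many critical values, bounded criticality and no finite asymptotic values, under three further hypotheses. All critical points must be fast escaping, the postcritical set must satisfy a separation condition, and no two dynamic rays may land together. He asks in \cite[Section~4]{Rem} what happens without the hypotheses on separation and landing. For the functions in our next result both can be dropped, and one critical value is left completely free.

\begin{theorem}\label{thm:cosine}
Let $P,Q$ be non-constant polynomials, and set
\[
F(w)=P(e^w)+Q(e^{-w}),\qquad f(z)=\exp\bigl(P(z)+Q(1/z)\bigr).
\]
Then $I(F)$ is a spider's web if and only if $I(f)$ is a $\Cstar$-spider's web. This is the case if all but at most one of the critical values of $F$ lie in $I(F)$, and it is not the case if none of them does. The same statements hold for $A(F)$ and $A(f)$.

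In particular, if $F(w)=ae^w+be^{-w}+c$ with $ab\neq0$, then each of $I(F)$ and $A(F)$ is a spider's web if and only if it contains one of the two critical values $c\pm2\sqrt{ab}$.
\end{theorem}

For example, $F(w)=\cosh w-1$ has a superattracting fixed point at $0$, and yet $A(F)$ is a spider's web, because the other critical value $-2$ is fast escaping.

We leave two questions open. We do not determine for which $\lambda\in\Cstar\setminus\R^+$ the set $I(f_\lambda)$ is a $\Cstar$-spider's web, and we do not know whether ``$X$ is connected'' can be added to the list in Theorem~\ref{thm:order}.

All the spiders' webs in this paper come from the following criterion. It isolates the strategy of \cite[Section~5]{EMS}, which in turn follows Evdoridou \cite{Evd}.

\begin{theorem}\label{thm:criterion}
Let $f$ be a transcendental self-map of $\Cstar$, let $X$ be $I(f)$ or $A(f)$, and let $\Gamma\subset X$ be closed in $\Cstar$. Let $(t_n)_{n\geq0}$ and $(\delta_n)_{n\geq0}$ be sequences of positive numbers such that $X$ contains every $z$ with $\hgt f^n(z)\geq t_n$ for all $n\geq0$. Call a compact curve \emph{$n$-long} if the height on it is at least $t_n$ and has oscillation at least $\delta_n$.

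Suppose that, whenever $\alpha$ is $n$-long and $\alpha\cup f(\alpha)$ misses $\Gamma$, the curve $f(\alpha)$ contains an $(n+1)$-long curve. Then $X$ is a $\Cstar$-spider's web.
\end{theorem}

\noindent\textbf{Structure.} Section~\ref{S:criterion} contains the proof of Theorem~\ref{thm:criterion}. Theorem~\ref{thm:order} is proved in Section~\ref{S:order}, and Theorem~\ref{thm:cosine} is deduced from it in Section~\ref{S:cosine}. The proof of Theorem~\ref{thm:lambda}, in Section~\ref{S:lambda}, depends only on Section~\ref{S:criterion}.

\medskip
\noindent\textbf{Notation.} The \emph{oscillation} of a real function on a set is its supremum minus its infimum. Along a curve, the argument always means a continuous branch. For $K\subset\C$ we write $v(K)$ for the oscillation of $\im$ on $K$. The \emph{outer boundary} of a domain $G_n$ as above is the boundary of its complementary component containing $\infty$; it is a continuum in $\partial G_n$ that separates $G_n$ from $\infty$.

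\section{Proof of Theorem~\ref{thm:criterion}}\label{S:criterion}
We begin with the known results that are used throughout. The first is \cite[Theorem~1.6]{EMS} in $\Cstar$ and \cite[Theorem~1.5]{Six} in $\C$.

\begin{lemma}\label{lem:sep}
Let $f$ be a transcendental self-map of $\Cstar$, and let $X$ be $I(f)$ or $A(f)$. Then $X$ is a $\Cstar$-spider's web if and only if some open set that is bounded in $\Cstar$ and meets $J(f)$ has its boundary in $X$. The same holds for transcendental entire functions, with spiders' webs and bounded open sets in $\C$.
\end{lemma}

The second is the usual covering lemma (compare \cite[Lemma~5.1]{EMS}), which follows by intersecting a decreasing sequence of compact sets.

\begin{lemma}\label{lem:cover}
Let $f$ be continuous, and let $E_0,E_1,\dots$ be non-empty compact sets with $f^{m_k}(E_k)\supset E_{k+1}$, where $m_k\geq1$. Then there is $z\in E_0$ with $f^{m_0+\dots+m_{k-1}}(z)\in E_k$ for all $k\geq1$.
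\end{lemma}

The third collects two standard topological facts; see \cite{Nad,New}.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(a)]
\item If $u$ is a continuous real function on a continuum $K$ and $[s,t]\subset u(K)$, then $u(K')=[s,t]$ for some subcontinuum $K'$. If $K$ is a curve, then $K'$ can be taken to be a subcurve.
\item A compact subset of a closed rectangle meets every curve in the rectangle that joins the vertical sides if and only if it contains a continuum that joins the horizontal sides.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $E$ be the set of $z\in\Cstar$ such that, for every $n\geq0$, either $\hgt f^n(z)\geq t_n$ or $f^j(z)\in\Gamma$ for some $j\leq n$. Then $E$ is closed in $\Cstar$ and $E\subset X$.

We claim that every $0$-long curve $\alpha_0$ meets $E$. As long as $\alpha_n\cup f(\alpha_n)$ misses $\Gamma$, choose an $(n+1)$-long curve $\alpha_{n+1}\subset f(\alpha_n)$. If this never stops, Lemma~\ref{lem:cover} gives $z$ with $f^n(z)\in\alpha_n$ for all $n$. If it stops at $\alpha_N$, there is $z$ with $f^n(z)\in\alpha_n$ for $n\leq N$ and with $f^N(z)$ or $f^{N+1}(z)$ in $\Gamma$. In both cases $z\in\alpha_0\cap E$.

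A domain that is unbounded in $\Cstar$ contains a $0$-long curve, so every component of $\Cstar\setminus E$ is bounded in $\Cstar$. Now apply Lemma~\ref{lem:sep} to the component containing a repelling periodic point.
\end{proof}

We usually find the next long curve as follows.

\begin{observation}\label{obs:osc}
If $\log|f|$ has oscillation at least $4s$ on a curve $\alpha$, then $f(\alpha)$ contains a curve on which the height is at least $s$ and has oscillation at least $s$.
\end{observation}

Indeed, removing $(-s,s)$ from an interval of length $4s$ leaves an interval of length at least $s$.

\section{Proof of Theorem~\ref{thm:order}}\label{S:order}
Let $f$ be given by \eqref{eq:form}, and put $g(z)=P(z)+Q(1/z)$. Let $c_+z^{d_+}$ and $c_-z^{d_-}$ be the leading terms of $P$ and $Q$.

We first recall the definition of $A(f)$ from \cite{MP}. Let $M(r)$ and $m(r)$ be the maximum and minimum of $|f|$ on $|z|=r$, and let $R$ be large. Then $z\in A(f)$ if there are $\ell\geq0$ and a sequence with $R_0\in\{R,1/R\}$ and $R_{n+1}\in\{M(R_n),m(R_n)\}$ such that $|f^{n+\ell}(z)|\geq R_n$ whenever $R_n>1$, and $|f^{n+\ell}(z)|\leq R_n$ whenever $R_n<1$. The set $A(f)$ does not depend on $R$. The following comparison is of a familiar kind; see \cite[Lemma~3.4]{RRS}.

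\begin{lemma}\label{lem:fast}
Let $t_0$ be sufficiently large, and let $t_{n+1}=\exp(t_n/2)$. Then $z\in A(f)$ if and only if there is $\ell\geq0$ with $\hgt f^{n+\ell}(z)\geq t_n$ for all $n\geq0$.
\end{lemma}
\begin{proof}
There is $B\geq1$ such that $\log M(r)$ and $-\log m(r)$ lie between $e^{s/2}$ and $e^{Bs}$ when $s=|\log r|$ is large. So $s_n=|\log R_n|$ satisfies $e^{s_n/2}\leq s_{n+1}\leq e^{Bs_n}$. Taking $\log R\geq t_0$ gives $s_n\geq t_n$, which proves one direction.

Conversely, take $s_0\geq4B$ and choose $j$ with $t_j\geq4Bs_0$. Choose each $R_n$ on the same side of $1$ as $|f^{n+\ell+j}(z)|$. If $t_{n+j}\geq 4Bs_n$, then $t_{n+j+1}\geq s_{n+1}^2\geq4Bs_{n+1}$. Hence $\hgt f^{n+\ell+j}(z)\geq s_n$ for all $n$.
\end{proof}

It follows that, for either choice of $X$,
\begin{equation}\label{eq:compare}
\text{if } z\in X \text{ and } \inf_n\bigl(\hgt f^n(z')-\hgt f^n(z)\bigr)>-\infty,\text{ then } z'\in X.
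\end{equation}

We work with the lift $F(w)=\nu w+g(e^w)$, which satisfies $\exp\circ F=f\circ\exp$, and with the completely invariant set $\Xt=\exp^{-1}(X)$. A \emph{translate} always means a translate by a multiple of $2\pi i$. Since $F(w+2\pi i)=F(w)+2\pi i\nu$, we may freely replace sets by translates. The function $\re F$ is bounded on vertical strips, $|F'(w)|\to\infty$ as $|\re w|\to\infty$, and
\begin{equation}\label{eq:asymp}
F(w)=c_\pm e^{\pm d_\pm w}(1+o(1))\quad\text{as }\re w\to\pm\infty,
\end{equation}
uniformly in each horizontal strip.

\begin{lemma}\label{lem:trans}
There is $t_*\geq4\pi$ with the following property. If $t\geq t_*$ and $K\subset\{|\re w|\geq t\}$ is a continuum with $v(K)\geq4\pi$, then $F(K)$ contains continua $K_\pm\subset\{\pm\re w\geq2t\}$ with $v(K_\pm)\geq2t$.
\end{lemma}
\begin{proof}
By symmetry, suppose that $K$ is in the right half-plane. By Lemma~\ref{lem:top}(a), a translate of $K$ has a subcontinuum in $\{|\im w|\leq2\pi\}$ on which $\arg(c_+e^{d_+w})$ ranges over exactly $[-\pi/4,\pi/4]$. If $t_*$ is large, then by \eqref{eq:asymp} its image has real part at least $|c_+|e^t/2$, and $v$ of this image is at least $|c_+|e^t$. This gives $K_+$. For $K_-$ use $[3\pi/4,5\pi/4]$.
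\end{proof}

Increase $t_*$ so that $|F'|\geq2$ on $\{|\re w|\geq t_*\}$ and
\begin{equation}\label{eq:size}
\tfrac12|c_\pm|e^{d_\pm|\re w|}\leq|F(w)|\leq2|c_\pm|e^{d_\pm|\re w|}\quad\text{for }\pm\re w\geq t_*,\ |\im w|\leq5\pi.
\end{equation}
A \emph{transversal} is a continuum $K\subset\{|\re w|\geq t_*\}$ with $v(K)\geq4\pi$. By Lemma~\ref{lem:trans}, every image $F^n(K)$, $n\geq1$, of a transversal meets the imaginary axis and contains transversals on both sides of it.

The map $f$ has finitely many critical points. It has no asymptotic value in $\Cstar$. For if $F$ converged along a curve with $|\re w|\to\infty$, then $\im w$ would be bounded on that curve by Lemma~\ref{lem:trans}, contradicting \eqref{eq:asymp}. Hence $F^n$ is a covering over the complement of $\exp^{-1}(V_n)$, where $V_n$ is the finite set of critical values of $f^n$.

Choose $T_0\geq t_*$ larger than the heights of the points of $V_1$, and larger than $|\re F|$ on $\{|\re w|\leq t_*\}$. Let $H_\pm=\{\pm\re w>T_0\}$. The components of $F^{-1}(H_\pm)$ are called \emph{tracts}. Each tract lies in $\{\re w>t_*\}$ or in $\{\re w<-t_*\}$, and is mapped conformally onto $H_+$ or $H_-$. As half-planes are convex, the inverse map contracts distances by a factor of at least $2$. By Lemma~\ref{lem:trans}, each tract has $v\leq4\pi$, and there are tracts over $H_+$ on both sides of the imaginary axis.

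\begin{lemma}\label{lem:tame}
If $X$ contains a curve from $0$ to $\infty$, then $\Xt$ contains a curve $\gamma:\R\to\C$ with bounded imaginary part such that $\re\gamma(s)\to\pm\infty$ as $s\to\pm\infty$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a lift of the given curve. Pulling back an end of $\gamma$ that lies in $H_+$ to a tract on the right, we obtain a curve $\sigma\subset\Xt$ with bounded imaginary part along which $\re w\to+\infty$. If $\gamma|_{[0,\infty)}$ meets a translate of $\sigma$, we follow that translate from then on. If not, then $\im\gamma$ is already bounded on $[0,\infty)$: once $\gamma$ stays to the right of the initial point of $\sigma$, it cannot cross a horizontal strip containing a translate of $\sigma$. The other end is treated in the same way, using a tract on the left.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Let $\Gamma=\exp(\gamma)$, with $\gamma$ as in Lemma~\ref{lem:tame}. Then $\Gamma$ is closed in $\Cstar$, and there is $V$ such that the argument has oscillation at most $V$ along every curve in $\Cstar\setminus\Gamma$. We apply Theorem~\ref{thm:criterion} with $\delta_n=1$ and with $(t_n)$ as in Lemma~\ref{lem:fast}, where $t_0$ is large.

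Let $\alpha$ be $n$-long, with $\alpha\cup f(\alpha)$ missing $\Gamma$. We may assume that the height ranges over $[t,t+1]$ on $\alpha$, where $t\geq t_n$. Comparing $|g|$ at heights $t$ and $t+1$ gives $\diam g(\alpha)\geq ce^t$, where $c=\min|c_\pm|$. Since $\arg f=\nu\arg z+\im g$, the oscillation of $\im g$ on $\alpha$ is at most $(|\nu|+1)V$. So the oscillation of $\log|f|$ is at least
\[
ce^t-(|\nu|+1)V-|\nu|\geq4e^{t/2}.
\]
By Observation~\ref{obs:osc}, $f(\alpha)$ contains an $(n+1)$-long curve.
\end{proof}

Clearly (c) implies (b). The proof that (a) implies (c) is longer, and goes roughly as follows. A dense set of escaping points can be joined to the left or to the right end of the plane by dynamic rays. We show that if $X$ is a $\Cstar$-spider's web, then these rays straighten out within a bounded distance of their initial points. This allows us to take limits of rays. Some point of $\Xt$ is a limit both of rays going left and of rays going right, and the two limits form the required curve.

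We construct the rays by the head-start method of Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite[Section~4]{RRRS}, which was adapted to $\Cstar$ in \cite{FM}. We give the details because we need some specific estimates.

There is $C\geq4\pi$ such that, if $w,w'$ lie in a common tract and so do $F(w),F(w')$, then
\begin{equation}\label{eq:head}
|\re w|>|\re w'|+C\quad\Longrightarrow\quad|\re F(w)|>|\re F(w')|+C.
\end{equation}
To see this, translate the first tract into $\{|\im w|\leq5\pi\}$. For large $C$, \eqref{eq:size} gives $|F(w')|\leq|F(w)|/4$ and $|F(w)|\geq|c_\pm|e^C/2$. As $|\im F(w)|\leq|F(w')|+4\pi$, we obtain
\[
|\re F(w)|-|\re F(w')|\geq\tfrac12|F(w)|-4\pi>C.
\]

Put $T=4\max\{C,T_0\}$ and
\[
\Lambda=\{w:|\re F^n(w)|\geq T\text{ for all }n\geq0\}.
\]
This set is closed, $2\pi i$-periodic and forward invariant, and every orbit in $\Xt$ eventually lies in it. For a point $a$ whose real part has sign $\varepsilon=\pm1$, define the half-strips
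\[
\Sigma_r(a)=\{w:\varepsilon\re(w-a)\geq-r,\ |\im(w-a)|\leq r\},\qquad\Sigma(a)=\Sigma_C(a).
\]
For $a\in\Lambda$, let $\psi_a$ be the inverse of $F$ on the tract containing $a$.

\begin{lemma}\label{lem:pull}
If $a\in\Lambda$ and $|\re F(a)|\geq4r$, then $\psi_a(\Sigma_r(F(a)))\subset\Sigma(a)$. In particular this holds for $r=C$.
\end{lemma}
\begin{proof}
The half-strip $\Sigma_r(F(a))$ lies in $H_+$ or $H_-$. Translate the tract into $\{|\im w|\leq5\pi\}$. If $\zeta\in\Sigma_r(F(a))$, then $|\zeta|\geq|F(a)|-2r\geq|F(a)|/2$. So $|\re\psi_a(\zeta)|\geq|\re a|-\log8$, by \eqref{eq:size}. Also $|\im(\psi_a(\zeta)-a)|\leq4\pi$.
\end{proof}

For $a\in\Lambda$, write $a_n=F^n(a)$ and define the \emph{tail} of $a$ by
\[
\tau(a)=\bigcap_{n\geq0}\tau_n(a),\qquad\tau_n(a)=\psi_{a_0}\circ\dots\circ\psi_{a_{n-1}}(\Sigma(a_n)).
\]
The sets $\tau_n(a)$ are closed, connected and unbounded, they contain $a$, and they decrease by Lemma~\ref{lem:pull}. So $\tau(a)\cup\{\infty\}$ is a continuum. For every $n$, the set $F^n(\tau(a))$ lies in $\Sigma(a_n)$ and in the tract of $a_n$. The map $F$ sends $\tau(a)$ injectively into $\tau(F(a))$. If $a\in\Xt$, then $\tau(a)\subset\Xt$ by \eqref{eq:compare}, and $|\re F^n|\to\infty$ uniformly on $\tau(a)$.

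\begin{lemma}\label{lem:arc}
The set $\tau(a)\cup\{\infty\}$ is an arc with an endpoint at $\infty$. If $w'$ lies between $w$ and $\infty$ on this arc, then $F^n(w')\in\Sigma(F^n(w))$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Write $w\prec w'$ if $|\re F^n(w')|>|\re F^n(w)|+C$ for some $n$. By \eqref{eq:head} this inequality then holds for all larger $n$, so $\prec$ is a strict partial order on $\tau(a)$. It is total, because $|F^n(w)-F^n(w')|\geq2^n|w-w'|$ while the imaginary parts differ by at most $4\pi$. Add $\infty$ as a largest element. The sets $\{w:w\prec w_0\}$ and $\{w:w_0\prec w\}$ are relatively open, so by compactness the order topology is the given one. A non-degenerate metric continuum whose topology comes from a total order is an arc \cite[Chapter~VI]{Nad}. The last statement holds because $w'\prec w$ is false.
\end{proof}

By a \emph{ray} we mean a curve $\gamma:[0,\infty)\to\C$ with the following property. For some $N\geq0$ and some $a\in\Lambda$ with $e^a\in I(f)$, the map $F^N$ has no critical point on $\gamma$, and $F^N\circ\gamma$ is an injective parametrisation of the part of $\tau(a)$ from some point to $\infty$. The same then holds for all larger $N$, and the image of a ray under $F$ is a ray. Since $\re F^N$ is bounded on vertical strips, $\re\gamma$ tends to $+\infty$ or to $-\infty$. We say accordingly that $\gamma$ \emph{goes right} or \emph{goes left}.

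\begin{lemma}\label{lem:rays}
\begin{enumerate}[(a)]
\item If a ray contains a point $b\in\Lambda$, then its part beyond $b$ lies in $\Sigma(b)$.
\item Every point of $\Xt$ is a limit of initial points of rays.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\beta$ be this part. By Lemma~\ref{lem:arc}, $F^N(\beta)\subset\Sigma(F^N(b))$. If $F^{j+1}(\beta)\subset\Sigma(F^{j+1}(b))$, then the connected set $F^j(\beta)$ lies in the tract of $F^j(b)$, and so in $\Sigma(F^j(b))$ by Lemma~\ref{lem:pull}. Now use downward induction on $j$.

(b) By \cite[Theorem~1.1]{MP}, every sequence of signs is realised, up to deleting finitely many terms from each, by the real parts of the orbit of some point of $\exp^{-1}(I(f))$. So there are uncountably many pairwise disjoint tails $\tau(a)$ with $e^a\in I(f)$. Choose one that misses the countable set $\exp^{-1}(\bigcup_nV_n)$. Its translates can be lifted under every $F^N$, so every $u$ with $F^N(u)\in a+2\pi i\Z$ for some $N$ is the initial point of a ray. Now $I(f)\subset J(f)$ by \cite[Theorems~1.1 and~1.3]{FM}, and the iterated preimages of $e^a$ accumulate at every point of $J(f)$ by \cite[Theorem~4.1]{Rad}.
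\end{proof}

The next result is the key step.

\begin{proposition}\label{prop:key}
If $\Xt$ contains a transversal, then there is $D>0$ such that every subarc of a ray with diameter at least $D$ meets $\Lambda$.
\end{proposition}
\begin{proof}
Call a compact arc $W$ \emph{regular} if $|\re F^n|\to\infty$ uniformly on $W$, and every $F^n$ is injective and free of critical points on $W$. Compact subarcs of rays are regular, and so are images and translates of regular arcs. A regular arc contains no transversal, since the images of a transversal meet the imaginary axis. Suppose that the proposition fails. Then there are regular arcs of arbitrarily large diameter that miss $\Lambda$.

\smallskip
\emph{Step 1. There are $t'\geq t_*$ and $\varepsilon=\pm1$ such that, for every $t>t'$, there is a regular arc missing $\Lambda$ on which $\varepsilon\re w$ ranges over exactly $[t',t]$.}

Suppose that a regular arc $W$ misses $\Lambda$ and lies in $\{|\re w|\geq T\}$. Then $F(W)$ also misses $\Lambda$. Moreover $v(W)<4\pi$, so by \eqref{eq:size} we have $\diam F(W)\geq\diam W$ provided that $\diam W$ exceeds a fixed constant. As the points of $W$ are not in $\Lambda$, after finitely many such steps we reach an arc that meets $\{|\re w|<T\}$. So there are regular arcs $W_j$ that miss $\Lambda$ and meet $\{|\re w|<T\}$, with $\diam W_j\to\infty$. If their real parts are not uniformly bounded, we pass to subarcs and take $t'=T$.

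Otherwise all the $W_j$ lie in a strip $\{|\re w|<T'\}$, and $v(W_j)\to\infty$. Consider the half-strip $\{|\re\zeta|<T',\ \im\zeta>y_0\}$, with $y_0$ large, and fix a branch of $\log(\zeta/c_+)$ there. By \eqref{eq:asymp} and Rouch\'e's theorem, the equation $F(w)=\zeta$ has exactly one solution $\psi(\zeta)$, which is simple, in the disc of radius $1/d_+$ about $d_+^{-1}\log(\zeta/c_+)$. Thus $\psi$ is a branch of $F^{-1}$ with $\re\psi(\zeta)=d_+^{-1}\log|\zeta|+O(1)$. Translate $W_j$ so that its least imaginary part lies in $(y_0,y_0+2\pi]$. The arcs $\psi(W_j)$ are regular and miss $\Lambda$. Their least real parts are bounded and their greatest real parts tend to $+\infty$, so again we can pass to subarcs.

\smallskip
\emph{Step 2. For every transversal $K$ there are $m,n\geq1$ and a compact set $Y\subset F^m(K)\setminus\Lambda$ such that $F^n(Y)$ contains a transversal.}

By Lemma~\ref{lem:trans}, some $F^m(K)$ contains a continuum $K'\subset\{\varepsilon\re w>t'\}$ on which $\im w$ ranges over an interval $[y,y+8\pi]$. Choose $t$ larger than $\varepsilon\re w$ on $K'$, and take an arc $W$ from Step~1. As $v(W)<4\pi$, we can translate $W$ into the strip $\Omega=\{y<\im w<y+8\pi\}$. Take $p,q\in W$ with $\varepsilon\re p=t'$ and $\varepsilon\re q=t$. By Lemma~\ref{lem:top}(b), $p$ and $q$ lie in different components of $\Omega\setminus K'$. Let $U\subset\Omega\setminus\Lambda$ be a compact neighbourhood of $W$, and put $Y=K'\cap U$.

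Choose $N$ with $F^N(W)\subset\Lambda$. For $n\geq N$, the arc $F^n(W)$ lies in one tract, and its $7\pi$-neighbourhood lies in $H_+$ or $H_-$. The inverse branches into tracts contract by a factor $2$, and $F^N$ is univalent near $W$. Hence, for large $n$, there is a branch $\phi_n$ of $F^{-n}$ on the $7\pi$-neighbourhood of $F^n(W)$ such that
\begin{equation}\label{eq:shrink}
\sup\{|\phi_n(\zeta)-w|:w\in W,\ |\zeta-F^n(w)|\leq6\pi\}\to0\quad\text{as }n\to\infty.
\end{equation}
Let $\Pi_n$ be the rectangle of points $\zeta$ with real part between $\re F^n(p)$ and $\re F^n(q)$, and with $|\im(\zeta-F^n(p))|\leq2\pi$. It is non-degenerate for large $n$, because $|F^n(p)-F^n(q)|\to\infty$ and $v(F^n(W))\leq4\pi$. Every point of $\Pi_n$ is within $6\pi$ of $F^n(W)$, and the points of its two vertical sides are within $6\pi$ of $F^n(p)$ and $F^n(q)$, respectively.

By \eqref{eq:shrink}, for large $n$ we have $\phi_n(\Pi_n)\subset U$, and $\phi_n$ maps the vertical sides into the components of $\Omega\setminus K'$ containing $p$ and $q$. So every curve in $\Pi_n$ that joins the vertical sides has a $\phi_n$-image that meets $Y$, and hence the curve itself meets $F^n(Y)$. By Lemma~\ref{lem:top}(b), $F^n(Y)$ contains a continuum in $\Pi_n$ that joins the horizontal sides. This is a transversal.

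\smallskip
\emph{Step 3.} Start with a transversal in $\Xt$ and apply Step~2 repeatedly. This gives non-empty compact sets $Y_k\subset\Xt\setminus\Lambda$ with $F^{m_k}(Y_k)\supset Y_{k+1}$ for some $m_k\geq1$. By Lemma~\ref{lem:cover}, some orbit in $\Xt$ is outside $\Lambda$ infinitely often. This is a contradiction.
\end{proof}

\begin{proof}[Proof that (a) implies (c), and of the last statement]
Suppose that $X$ is a $\Cstar$-spider's web. For large $n$, the outer boundary of $G_n$ lies in an annulus $\{e^{t_*}<|z|<e^s\}$ and separates its two boundary circles. Lemma~\ref{lem:top}(b), applied in $[t_*,s]\times[0,4\pi]$, shows that $\Xt$ contains a transversal.

Take $D$ from Proposition~\ref{prop:key}. Let $\gamma$ be a ray with initial point $u$. It meets $\Lambda$ before leaving the closed disc of radius $D$ about $u$. By Lemma~\ref{lem:rays}(a),
\begin{equation}\label{eq:raybound}
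\gamma\subset\{w:|w-u|\leq D\}\cup\Sigma(b)\quad\text{for some }b\in\Lambda\text{ with }|b-u|\leq D.
\end{equation}
In particular,
\begin{equation}\label{eq:raybound2}
\gamma\subset\Sigma_{C+D}(u)\quad\text{if }|\re u|>D.
\end{equation}

Let $Z_+$ and $Z_-$ be the sets of points of $\Xt$ that are limits of initial points of rays going right and left, respectively. These sets are closed in $\Xt$, and they cover $\Xt$ by Lemma~\ref{lem:rays}(b). By \eqref{eq:raybound2}, a point of $\Xt$ with $\pm\re w>D$ lies in $Z_\pm$. A high iterate of a transversal in $\Xt$ is a continuum that contains points of both kinds. So there is a point $w\in Z_+\cap Z_-$.

Write $w_n=F^n(w)$ and $r=C+D+1$. Choose $N$ so that $|\re w_n|\geq\max\{T,4r\}$ for all $n\geq N$, and put $\tau=\tau(w_N)\subset\Xt$. We claim that $F^{-N}(\tau)$ contains a curve from $w$ along which the real part tends to $+\infty$.

Let $\gamma_k$ be rays going right, with initial points $u_k\to w$. After passing to a subsequence, $\gamma_k\cup\{\infty\}$ converges in the Hausdorff metric of $\Ch$ to a continuum $L\cup\{\infty\}$, where $w\in L\subset\C$. By \eqref{eq:raybound}, on $L$ the imaginary part is bounded and the real part is bounded below.

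Fix $n>N$. For large $k$, the point $F^j(u_k)$ lies in the tract of $w_j$ for $N\leq j<n$, and $|F^n(u_k)-w_n|\leq1$. By \eqref{eq:raybound2}, the ray $F^n(\gamma_k)$ then lies in $\Sigma_r(w_n)$. Pulling back one step at a time with Lemma~\ref{lem:pull}, as in the proof of Lemma~\ref{lem:rays}(a), we find that $F^N(\gamma_k)\subset\tau_{n-1-N}(w_N)$. This set is closed and $n$ was arbitrary, so $F^N(L)\subset\tau$.

The component of $L$ containing $w$ is unbounded, because $L\cup\{\infty\}$ is a continuum. It is a closed connected subset of $F^{-N}(\tau)$, which is a locally finite graph by Lemma~\ref{lem:arc}. So it contains a curve from $w$ to $\infty$, and the claim follows.

In the same way, $F^{-N}(\tau)$ contains a curve from $w$ along which the real part tends to $-\infty$. The union of the two curves contains a simple curve $\gamma\subset\Xt$ along which the real part runs from $-\infty$ to $+\infty$. Since $|\re F^n|\to\infty$ uniformly on $\tau$, the curve $\exp(\gamma)$ is as required in (c).

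Finally, $F^N$ maps $\gamma$ into the arc $\tau$, and it sends both ends of $\gamma$ to the end of $\tau$ at $\infty$. So $F^N$ is not locally injective on $\gamma$, and $\gamma$ contains a critical point of $F^N$. By invariance, $X$ contains a critical point of $f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cosine}}\label{S:cosine}
We keep the notation of Section~\ref{S:order}, with $\nu=0$. Thus $F(w)=g(e^w)$ and $f=\exp\circ g$. The function $F$ has finite order and no finite asymptotic values, and its critical values are the finite critical values of the rational map $g$. We use the following consequence of a theorem of Rempe, Rippon and Stallard \cite[Theorem~1.2]{RRS}.

\begin{lemma}\label{lem:RRS}
Let $F$ be a transcendental entire function of finite order with a bounded set of singular values. Then each $w\in I(F)$ can be joined to $\infty$ by a simple curve whose points, except possibly $w$, lie in $A(F)$.
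\end{lemma}

For some $B\geq1$ we have $\log|F(w)|\leq B\max\{1,|\re w|\}$, and the maximum modulus of $F$ on $|w|=r$ lies between $e^{r/2}$ and $e^{Br}$ for large $r$. The first fact gives $I(F)=\exp^{-1}(I(f))$. By the second and the proof of Lemma~\ref{lem:fast}, $w\in A(F)$ if and only if $|F^{n+\ell}(w)|\geq t_n$ for some $\ell$ and all $n$. If $t_0$ is large, then $|F(\zeta)|\geq t_{n+2}$ implies that $|\re\zeta|\geq t_{n+1}/(2B)\geq t_n$. Hence $A(F)=\exp^{-1}(A(f))$. So $\Xt$ is $I(F)$ or $A(F)$, according as $X$ is $I(f)$ or $A(f)$.

Suppose that $\Xt$ is a spider's web, and let $U$ be a bounded domain that meets $J(F)$ and has its boundary in $\Xt$. Then $\exp(U)$ is bounded in $\Cstar$ and has its boundary in $X$. It meets $J(f)$, since $J(f)=\exp J(F)$ by \cite{Ber}. So $X$ is a $\Cstar$-spider's web, by Lemma~\ref{lem:sep}.

Conversely, suppose that $X$ is a $\Cstar$-spider's web. By Theorem~\ref{thm:order}, there is a curve $\gamma\subset\Xt$ as in Lemma~\ref{lem:tame}. Let $w$ be a repelling periodic point of $F$, and choose $n$ with $e^w\in G_n$. The union of $\exp^{-1}(\partial G_n)$ and the translates of $\gamma$ is a closed subset of $\Xt$, and its complementary component containing $w$ is bounded. So $\Xt$ is a spider's web, by Lemma~\ref{lem:sep}.

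Note that $z\in X$ if and only if $g(z)\in\Xt$. If no critical value of $F$ lies in $\Xt$, then no critical point of $f$ lies in $X$, and by Theorem~\ref{thm:order} the set $X$ is not a $\Cstar$-spider's web.

Finally, suppose that all but at most one of the critical values of $F$ lie in $\Xt$. Join each of those in $\Xt$ to $\infty$ by a curve in $\Xt$, using Lemma~\ref{lem:RRS}. Add these curves one at a time, stopping each when it first meets the earlier ones. This gives a finite tree $\Delta\subset\Xt\cup\{\infty\}$ containing $\infty$. The domain $\Ch\setminus\Delta$ is simply connected and contains at most one critical value of $g$. So every component of its preimage under $g$ is simply connected, and therefore the finite graph $g^{-1}(\Delta)$ is connected. This graph contains an arc joining the two poles $0$ and $\infty$ of $g$. The interior of the arc lies in $X$, so $X$ is a $\Cstar$-spider's web by Theorem~\ref{thm:order}. \qed

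\section{Proof of Theorem~\ref{thm:lambda}}\label{S:lambda}
Write $f=f_\lambda$ and $h(z)=e^{-z}/z$, so that
\begin{equation}\label{eq:logf}
\log|f(z)|=\log\lambda+\log|z|+\re h(z),\qquad\arg f(z)=\arg z+\im h(z).
\end{equation}
For $x>0$ we have $f(x)\geq\lambda(x+e^{-x})\geq\lambda$. If $\lambda<1$, then also $f(x)\leq x$ for all large $x$, so every orbit in $\R^+$ is bounded in $\Cstar$. As every $\Cstar$-spider's web meets $\R^+$, this settles the case $\lambda<1$. If $\lambda\geq1$, then $\R^+\subset I(f)$.

\begin{proposition}
If $\lambda>1$, then $I(f)$ is a $\Cstar$-spider's web.
\end{proposition}
\begin{proof}
Put $\kappa=\frac12\log\lambda$. We apply Theorem~\ref{thm:criterion} with
\[
\Gamma=\R^+,\qquad t_n=t_0+n\kappa,\qquad\delta_n=1+1/t_n,
\]
where $t_0$ is large in terms of $\lambda$. Let $\alpha$ be $n$-long, with $\alpha\cup f(\alpha)$ missing $\R^+$. We may assume that the height ranges over $[t,t+\delta_n]$ on $\alpha$, where $t\geq t_n$. By \eqref{eq:logf}, $\im h$ has oscillation at most $4\pi$ on $\alpha$.

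Suppose first that $\diam h(\alpha)\geq10t$. Then $\log|f|$ has oscillation at least $10t-4\pi-2\geq8t$ on $\alpha$, and Observation~\ref{obs:osc} provides an $(n+1)$-long curve. This case includes every $\alpha$ in the unit disc, because there $|h(z)-1/z|\leq2$, and so $\diam h(\alpha)\geq(e-1)e^t-4$.

We may therefore assume that $\diam h(\alpha)<10t$ and that $|z|\geq r=e^t$ on $\alpha$. We claim that for each $z_0\in\alpha$ there is $z_1\in\alpha$ with
\begin{equation}\label{eq:near}
|z_1-z_0|\leq\sqrt r\quad\text{and}\quad|\re h(z_1)|\leq1/\sqrt r.
\end{equation}
Since $\diam\alpha>r$, there is a subcurve $\beta$ that starts at $z_0$, stays in the closed disc of radius $\sqrt r$ about $z_0$, and ends on its boundary. In this disc $|\log(z/z_0)|\leq2/\sqrt r$. So $\log h=-z-\log z$ changes along $\beta$ by at least $\sqrt r-1$ in modulus. If $\arg h$ changes by more than $\pi$, then $\re h$ vanishes somewhere on $\beta$. Otherwise $\log|h|$ changes by at least $\sqrt r/2$. In that case $|h|\leq1/\sqrt r$ somewhere on $\beta$, since otherwise
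\[
\diam h(\beta)\geq\bigl(e^{\sqrt r/2}-1\bigr)/\sqrt r\geq10t.
\]
This proves the claim.

By \eqref{eq:logf} and \eqref{eq:near}, $\log|f(z_1)|$ differs from $2\kappa+\log|z_0|$ by at most $\eta=3e^{-t_n/2}$. Taking $z_0$ at height $t$ and then at height $t+\delta_n$, we see that the range of $\log|f|$ on $\alpha$ contains
\[
[\,t+2\kappa+\eta,\ t+2\kappa+\delta_n-\eta\,].
\]
If $t_0$ is large, then $2\eta\leq\kappa/(t_nt_{n+1})=\delta_n-\delta_{n+1}$ for all $n$. So $f(\alpha)$ contains an $(n+1)$-long curve.
\end{proof}

It remains to treat $\lambda=1$. Far to the right, $f_1$ is close to $z+e^{-z}$, which moves the line $\im z=\pi$ to the left; see \cite{FJ} for the dynamics of that function. We show that a continuum that crosses a strip along this line is carried to the far left, and is then thrown back across the strip on the right. This recurrence is modelled on Sixsmith's result that a finite logarithmic asymptotic value prevents the escaping set of a function in the Eremenko--Lyubich class from being a spider's web \cite[Theorem~1.4]{Six}.

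From now on $\lambda=1$. Let $S=\{\pi\leq\im z\leq3\pi/2\}$, and call a continuum in $S$ that meets both edges a \emph{rung}. For $z=x+iy\in S$, put $\theta=\arg z\in(0,\pi)$ and $\Theta=\theta+\im h(z)$, which is a branch of $\arg f(z)$. We have
\begin{equation}\label{eq:h}
h(z)=|h(z)|e^{-i(y+\theta)},\qquad\pi<y+\theta<5\pi/2,
\end{equation}
and
\begin{equation}\label{eq:int}
f(z)-z=\int_0^1e^{-z+sh(z)}\,ds.
\end{equation}

\begin{lemma}\label{lem:left}
There is a closed set $\Omega\subset S$ on which $\re f(z)<\re z$, and such that $f(K\cap\Omega)$ contains a rung for every rung $K$.
\end{lemma}
\begin{proof}
Cover $S$ by the closed subsets
\[
S_1=\{\im h\leq0\},\qquad S_2=\{\im h\geq0,\ \Theta\leq\pi\},\qquad S_3=\{\Theta\geq\pi\}.
\]
Define $\Phi=ye^{|h|}$ on $S_1$, $\Phi=\im f$ on $S_2$, and $\Phi=0$ on $S_3$. The sets $S_1$ and $S_3$ are disjoint. On $S_1\cap S_2$ we have $h>0$ by \eqref{eq:h}, and on $S_2\cap S_3$ the value of $f$ is real. So $\Phi$ is well defined and continuous.

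By \eqref{eq:h}, $S_1$ is the set where $y+\theta\geq2\pi$. There $x\leq0$, and with $u=|x|/y$ we have
\[
3\pi/2-y\leq\theta-\pi/2=\arctan u\leq u<e^{(y-1)u}\leq\frac{e^{yu}}{\sqrt{1+u^2}}=y|h|.
\]
Hence $\Phi>3\pi/2$ on $S_1$.

On $S_2$ we have $0\leq\im h\leq\pi/2$, because $\theta\geq\pi/2$ if $x\leq0$, and $|h|\leq1/\pi$ if $x\geq0$. The integrand in \eqref{eq:int} has argument $-y+s\im h$. So on $S_2$ we have $\im f\leq\pi$ if $y=\pi$, and $\im f\geq3\pi/2$ if $y=3\pi/2$. Moreover, if $\im h>0$, then this argument lies in $(-3\pi/2,-\pi/2)$ for $0<s<1$, and so $\re f(z)<\re z$.

The lower edge of $S$ misses $S_1$, so $\Phi\leq\pi$ there. The upper edge misses $S_3$, since it lies in $S_1$ for $x\leq0$, while $\Theta<\pi/2+1/\pi$ for $x>0$. So $\Phi\geq3\pi/2$ there.

Put $\Omega=\{\pi\leq\Phi\leq3\pi/2\}$. This set misses $S_1$ and $S_3$, so on it $\Phi=\im f$ and $\re f(z)<\re z$. By Lemma~\ref{lem:top}(a), every rung has a subcontinuum $K'$ with $\Phi(K')=[\pi,3\pi/2]$. Then $K'\subset\Omega$, and $f(K')$ is a rung.
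\end{proof}

\begin{lemma}\label{lem:back}
If $K$ is a rung in $\{\re z\leq-10\}$, then $f(K)$ contains a rung in $\{\re z\geq0\}$.
\end{lemma}
\begin{proof}
On $K$ we have $\theta>\pi/2$. So $\re h>0$ by \eqref{eq:h}, and $|f(z)|>|z|>10$. On the lower edge $\Theta>\theta>\pi/2$. On the upper edge
\[
\im h=\frac{xe^{-x}}{|z|^2}\leq-\frac{e^{|x|}}{2|x|}<-\pi,
\]
so $\Theta<0$. Hence $K$ has a subcontinuum on which $\Theta$ ranges over exactly $[0,\pi/2]$. Its image lies in the closed first quadrant, and meets both the real axis and the half-line $i(10,\infty)$. By Lemma~\ref{lem:top}(a), this image contains a rung.
\end{proof}

\begin{proposition}
If $\lambda=1$, then every rung contains a point that is not in $I(f)$. In particular, $I(f)$ is not a $\Cstar$-spider's web.
\end{proposition}
\begin{proof}
Let $K_0$ be a rung, and let $\mu$ be its greatest real part. On the compact set $\Omega\cap\{-10\leq\re z\leq\mu\}$, the function $\re z-\re f(z)$ has a positive lower bound. So finitely many applications of Lemma~\ref{lem:left} lead to a rung in $\{\re z\leq-10\}$. Now apply Lemma~\ref{lem:back}, and start again. We obtain rungs $K_j$ with $K_{j+1}\subset f(K_j)$, of which infinitely many lie in $\{\re z\leq-10\}$ and infinitely many lie in $\{\re z\geq0\}$.

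By Lemma~\ref{lem:cover}, there is $z\in K_0$ with $z_j=f^j(z)\in K_j$ for all $j$. For infinitely many $j$ we have $\re z_j\geq0>\re z_{j+1}$. For these $j$, \eqref{eq:int} gives $|z_{j+1}-z_j|\leq e^{1/\pi}<2$, so $z_j$ lies in the rectangle $S\cap\{0\leq\re z\leq2\}$. Hence $z\notin I(f)$.

Finally, every $\Cstar$-spider's web contains a rung. Indeed, if $G_n\supset\{|z|=5\}$, then the outer boundary of $G_n$ meets both $(5,\infty)$ and $i(5,\infty)$, and Lemma~\ref{lem:top}(a) applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:lambda}.

\end{document}
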